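\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\re}{Re}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ce}{\mathcal C}

\begin{document}

\title[The Ces\`aro operator and the affine semigroup]
{The Ces\`aro operator and the affine semigroup:\\
invariant subspaces by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gallardo-Guti\'errez and Partington showed that the closed invariant subspaces
of the Ces\`aro operator on $H^p(\DD)$, $1<p<\infty$, are those whose
annihilators are preserved by composition with all the maps
$z\mapsto e^{-t}z+1-e^{-t}$, $t\geq0$. We give an elementary proof. For $p=2$
it consists in differentiating the squared distance from a curve to a subspace,
and the general case is reduced to the same computation. No generator,
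cogenerator, functional calculus or uniqueness theorem for an integral
transform is used.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The Ces\`aro operator replaces a sequence by the sequence of its arithmetic
means. Applied to the Taylor coefficients of a holomorphic function
$f(z)=\sum_{k\geq0}c_kz^k$ on the unit disc $\DD$, it becomes
\[
\Ce f(z)=\sum_{n=0}^{\infty}\frac{c_0+\dots+c_n}{n+1}\,z^n,\qquad (z\in\DD).
\]
On the Hardy space $H^2(\DD)$, its norm and spectrum were determined by Brown,
Halmos and Shields \cite{BHS}, and its subnormality is due to Kriete and Trutt
\cite{KT}. Semigroups of composition operators were used by Cowen \cite{Co} to
reprove subnormality, and by Siskakis \cite{Si} to study $\Ce$ on $H^p(\DD)$.

\smallskip

Gallardo-Guti\'errez and Partington \cite[Theorem 2.1]{GP} proved that $\Ce^*$
has the same closed invariant subspaces in $H^2(\DD)$ as a semigroup of affine
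composition operators, and they stated the corresponding result for
$1<p<\infty$. Their theorem has since been applied to model spaces \cite{GPR}
and to almost invariant subspaces \cite{Li}. The proof in \cite{GP} expresses
$\Ce^*$ through the cogenerator of a contraction semigroup. It then quotes the
theorem, from the theory of Sz.-Nagy and Foia\c{s}, that such a semigroup and
its cogenerator have the same invariant subspaces (see
\cite[Section III.8]{SF} and \cite[Theorem 10.9]{Fu}). Recently Belli, Gul,
Ross and Siskakis wrote out a Banach space version of the quoted theorem
\cite[Lemma 6.3]{BGRS1}, and applied it to $\Ce$ on $H^p(\DD)$ for $p\geq2$
\cite[Section 3]{BGRS2}.

\smallskip

In Section \ref{section 2} we replace this theory by one observation. The
function $\Ce^*f$ is the endpoint $F(1)$ of the curve
\[
F(a)(z)=\int_0^a f(sz+1-s)\,ds,\qquad (0<a\leq1),
\]
and \emph{the distance from $F(a)$ to an invariant subspace of $\Ce^*$ in
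$H^2(\DD)$ is a nondecreasing function of $a$}. So if the endpoint lies in the
subspace, then the whole curve does, and hence so does its derivative
$f(az+1-a)$. The section ends with a comparison with earlier arguments.

\smallskip

We first fix notation and verify the two known facts about the semigroup that
will be needed.

\subsection{Semigroups and their means}
It is convenient to use the parameter $a=e^{-t}$. Call a family
$\{T_a\}_{0<a\leq1}$ of bounded operators on a Banach space $X$
\emph{admissible} if
\begin{enumerate}
\item[1)] $T_1=I$ and $T_aT_s=T_{as}$ for $0<a,s\leq1$;
\item[2)] $\|T_a\|\leq Ka^{-\gamma}$ for some constants $K$ and
$0\leq\gamma<1$;
\item[3)] $a\mapsto T_af$ is continuous on $(0,1]$ for every $f\in X$.
\end{enumerate}
Given 2), it suffices to check 3) for $f$ in a dense set. The \emph{mean} of an
admissible family is the bounded operator
\[
Rf=\int_0^1T_sf\,ds,\qquad (f\in X),
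\]
the integral being an absolutely convergent improper Riemann integral. Clearly
$R$ commutes with every $T_a$, and a closed subspace invariant under every
$T_a$ is invariant under $R$. The issue is the converse.

\subsection{Affine composition operators}\label{affine}
Let $1<p<\infty$ and $1/p+1/q=1$. Recall from \cite{Du} that the polynomials
are dense in $H^p(\DD)$ and $H^q(\DD)$, and that each space is the dual of the
other, up to an equivalent norm, under the pairing
\[
\langle f,g\rangle=\int_0^{2\pi}f(e^{i\theta})\overline{g(e^{i\theta})}\,
\frac{d\theta}{2\pi}.
\]
For $M\subset H^p(\DD)$, we write $M^\perp$ for its annihilator in $H^q(\DD)$.
Consider on $H^q(\DD)$ the operators
\begin{equation}\label{Ta}
T_af(z)=f(az+1-a),\qquad (0<a\leq1).
\end{equation}

The first fact is Littlewood's estimate (see \cite[Chapter 2]{Du}):
\begin{equation}\label{Littlewood}
\|T_af\|_q^q\leq\frac{2-a}{a}\,\|f\|_q^q.
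\end{equation}
Indeed, $|f|^q$ is majorized by the Poisson integral $u$ of its boundary
values, so $\|T_af\|_q^q\leq u(1-a)$ by the mean value property, and the
Poisson kernel at $1-a$ is at most $(2-a)/a$. This gives 2) with $\gamma=1/q$.
Condition 1) is immediate, and so is 3) for polynomials. Thus the family
\eqref{Ta} is admissible.

The second fact is that its mean is the adjoint of the Ces\`aro operator. We
have
\[
Rz^n=\int_0^1(sz+1-s)^n\,ds=\frac{1+z+\dots+z^n}{n+1}.
\]
Hence, for $f=\sum c_kz^k\in H^p(\DD)$, the $n$-th Taylor coefficient of $R^*f$
is $\langle f,Rz^n\rangle=(c_0+\dots+c_n)/(n+1)$. So $\Ce=R^*$. In particular,
$\Ce$ is bounded on $H^p(\DD)$ and, for a closed subspace $M$,
\begin{equation}\label{duality}
\Ce M\subset M\quad\Longleftrightarrow\quad RM^\perp\subset M^\perp.
\end{equation}

\section{The invariant subspaces of the Ces\`aro operator}\label{section 2}

The following statement comprises \cite[Theorem 2.1]{GP} and its extension to
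$H^p(\DD)$.

\begin{thm}[Gallardo-Guti\'errez and Partington]\label{main}
Let $1<p<\infty$, and let $C_{\varphi_t}f=f\circ\varphi_t$, where
\[
\varphi_t(z)=e^{-t}z+1-e^{-t},\qquad (z\in\DD,\ t\geq0).
\]
A closed subspace $M$ of $H^p(\DD)$ satisfies $\Ce M\subset M$ if and only if
$C_{\varphi_t}M^\perp\subset M^\perp$ for every $t\geq0$.
\end{thm}

Since $C_{\varphi_t}=T_{e^{-t}}$, by \eqref{duality} we only have to show that
a closed subspace invariant under $R$ is invariant under every $T_a$. We give
the argument for an arbitrary Hilbert space, as it will be used twice.

\begin{prop}\label{Hilbert}
Let $\{T_a\}$ be an admissible family on a Hilbert space $H$, with mean $R$,
such that $\|aT_a\|\leq1$ for all $a$. If $N$ is a closed subspace with
$RN\subset N$, then $T_aN\subset N$ for all $a$.
\end{prop}

\begin{proof}
For $f\in H$ and $0<a\leq1$, put
\[
F(a)=\int_0^aT_sf\,ds=a\int_0^1T_{as}f\,ds=aT_aRf.
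\]
Then $F'(a)=T_af$, and so $F(a)=aRF'(a)$. Consequently, if $Q$ is an orthogonal
projection with $QR=QRQ$,
\begin{equation}\label{key}
\frac{d}{da}\|QF(a)\|^2=2\re\langle QF(a),QF'(a)\rangle
=2a\re\langle RQF'(a),QF'(a)\rangle.
\end{equation}

First take $Q=I$. Since $\|F(a)\|\leq\|Rf\|=\|F(1)\|$, the left derivative of
$\|F\|^2$ at $a=1$ is nonnegative. By \eqref{key}, this says that
\begin{equation}\label{positive}
\re\langle Rf,f\rangle\geq0\qquad\text{for every } f\in H.
\end{equation}

Now let $Q$ be the orthogonal projection onto $N^\perp$; it satisfies $QR=QRQ$
because $RN\subset N$. By \eqref{key} and \eqref{positive}, $\|QF(a)\|$ is
nondecreasing. If $f\in N$, then $QF(1)=QRf=0$, so $QF$ vanishes on $(0,1]$.
Therefore $QT_af=QF'(a)=0$, that is, $T_af\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p=2$]
By \eqref{Littlewood}, $\|aT_a\|^2\leq a(2-a)\leq1$ on $H^2(\DD)$. Apply
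Proposition \ref{Hilbert} with $N=M^\perp$.
\end{proof}

\subsection{The spaces $H^p(\DD)$}
For $p\neq2$ orthogonal projections are not available. However, the scalar
functions $s\mapsto\ell(T_sf)$, with $\ell$ a bounded linear functional, still
belong to a Hilbert space, and we can apply Proposition \ref{Hilbert} there.

\begin{prop}\label{Banach}
Let $\{T_a\}$ be an admissible family on a Banach space $X$, with mean $R$. If
$N$ is a closed subspace with $RN\subset N$, then $T_aN\subset N$ for all $a$.
\end{prop}

\begin{proof}
With $\gamma$ as in 2), let $H=L^2((0,1),s^\gamma\,ds)$. The function
$w(s)=s^{-\gamma}$ belongs to $H$, and
$\langle h,w\rangle_H=\int_0^1h(s)\,ds$ for $h\in H$. A change of variable
shows that the dilations $D_ah(s)=h(as)$ satisfy
\[
\|D_a\|\leq a^{-(1+\gamma)/2}\leq a^{-1},
\]
and $a\mapsto D_ah$ is continuous for $h$ in the dense set $C[0,1]$. Thus
$\{D_a\}$ satisfies the hypotheses of Proposition \ref{Hilbert}. Denote its
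mean by $R_D$.

Let $\ell\in X^*$ vanish on $N$, and define
\[
J:X\to H,\qquad Jf(s)=\ell(T_sf).
\]
This operator is bounded, since $|Jf|\leq K\|\ell\|\,\|f\|\,w$. By 1),
$JT_a=D_aJ$, and integration gives $JR=R_DJ$. Hence $\overline{JN}$ is
invariant under $R_D$, and so under every $D_a$ by Proposition \ref{Hilbert}.
It is also orthogonal to $w$, because $\langle Jf,w\rangle_H=\ell(Rf)=0$ for
$f\in N$. It follows that
\[
\int_0^a\ell(T_sf)\,ds=a\,\langle D_aJf,w\rangle_H=0,
\qquad (f\in N,\ 0<a\leq1).
\]
Differentiating, we get $\ell(T_af)=0$. As $\ell$ was any functional vanishing
on $N$, the Hahn--Banach theorem gives $T_af\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $1<p<\infty$]
Apply Proposition \ref{Banach} to the family \eqref{Ta} on $X=H^q(\DD)$, with
$N=M^\perp$.
\end{proof}

\subsection{A final remark regarding earlier arguments}
As statements, Propositions \ref{Hilbert} and \ref{Banach} are forms of the
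known theorem on cogenerators mentioned in the introduction. Our contribution
is their proof. The proof in \cite[Lemma 6.3]{BGRS1}, which follows \cite{Fu},
reconstructs the semigroup. It uses a bound on the powers of the cogenerator to
expand every resolvent $(\lambda I-A)^{-1}$, $\lambda>0$, of the generator $A$
in a series. It then exponentiates the Yosida approximants, and appeals to the
proof of the Hille--Yosida theorem for convergence. To apply the result to
$\Ce$, one also identifies $A$ and rescales the semigroup. Another standard
route starts from
\[
R^{n+1}=\frac1{n!}\int_0^\infty t^ne^{-t}C_{\varphi_t}\,dt
\]
and concludes by analytic continuation and the uniqueness theorem for the
Laplace transform. The proof above needs none of these tools. It involves no
unbounded operator and no power of $R$ beyond the first, and the identity
\eqref{key} requires only the fundamental theorem of calculus.

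\smallskip

Several ingredients are classical. The formula $\Ce=R^*$ is the representation
of the Ces\`aro means as an average of Euler means \cite[Chapter XI]{Ha}; for
its semigroup form see \cite{Si,GP,GPR}. For the Ces\`aro operator,
\eqref{positive} also follows from the equality $\|I-\Ce\|=1$ of \cite{BHS}.
Differentiating a squared norm is the energy method for dissipative operators
\cite{Ph}, and projections are a familiar means of testing whether a convex set
is invariant under a semigroup \cite{Br,Ou}. The map $J$ is the usual passage
from a representation to its matrix coefficients. We are not aware of an
earlier proof of Theorem \ref{main}, or of the theorem on cogenerators, by the
monotonicity of $\|QF(a)\|$.

\end{document}
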